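\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{remark}[lm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\tr}{\mathsf{T}}

\title{Infinite friezes and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baur, Parsons and Tschabold which
describes infinite friezes by triangulations of a strip, periodic ones by
triangulations of annuli, and their entries by matching numbers. A
triangulation writes the quadratic form of its quiddity row as a sum of
squares, one for each triangle, and the Cauchy--Binet formula then counts the
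matchings. Completing squares leads back from a frieze to a triangulation.
\end{abstract}

\maketitle

%
\section*{Introduction}
%

Frieze patterns go back to Coxeter \cite{cox}. They are arrays of staggered rows
in which every diamond of four adjacent entries has determinant one. Conway and
Coxeter \cite{coco} showed that the friezes of positive integers with finitely
many rows correspond to triangulated polygons, the first non-trivial row
recording the number of triangles at each vertex. Broline, Crowe and Isaacs
\cite{bci} found that the other rows count matchings between vertices and
triangles.

An infinite frieze has no last row, as in the following example.
\[
\begin{array}{*{15}{c}}
 &0& &0& &0& &0& &0& &0& &0& \\
 & &1& &1& &1& &1& &1& &1& & \\
\cdots&2& &2& &3& &1& &3& &2& &2&\cdots\\
 & &3& &5& &2& &2& &5& &3& & \\
 &4& &7& &3& &3& &3& &7& &4& \\
 & & & &\vdots& & & & & &\vdots& & & &
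\end{array}
\]
Tschabold \cite{tschabold} obtained such friezes from punctured discs, and Baur,
Parsons and Tschabold \cite{bpt} described all of them. Their result has three
parts. Every admissible triangulation of an infinite strip yields an infinite
frieze whose entries are its matching numbers. Every infinite frieze is of this
form. The periodic infinite friezes are exactly those given by triangulations
of annuli.

Several later articles return to this result. Smith \cite{smith} refines the
algorithm of \cite{bpt} to a bijection and carries over the counting methods for
polygons. Short \cite{short} classifies infinite friezes by paths in the Farey
graph and recovers triangulations from the Farey tessellation. Cuntz, Holm and
J{\o}rgensen \cite{chj} give a bijection which extends to $p$-angulations.

In this article, we derive all three parts from the quadratic form
$\sum a_ix_i^2-2\sum x_ix_{i+1}$, where $(a_i)_i$ is the first non-trivial row.
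The sequence $(a_i)_i$ belongs to an infinite frieze exactly when this form is
positive definite. A triangulation expresses the form as the sum of the squares
$(x_p-x_q+x_r)^2$ over its triangles $p<q<r$, and a single application of the
Cauchy--Binet formula gives both the frieze and the matching numbers. There is
no induction on the triangulation, and the various kinds of arcs need no
separate treatment. For the converse we complete squares. This commutes with
translations, so annuli need no second construction. We do not use the theorems
on polygons and punctured discs, the Ptolemy relations or the Farey graph. The
only theorems we quote are the Cauchy--Binet formula and Sylvester's criterion.

Some of the ingredients are known. For polygons, the vertex--triangle incidence
matrix with signs $+,-,+$ appears in work of N\'emethi and Popescu-Pampu on
cyclic quotient singularities \cite[Section 7]{np}, which builds on \cite{js},
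and we claim no novelty for the polygon version of Lemma~\ref{lm:gram}.
Positivity of tridiagonal forms is a standard condition in that subject
\cite{ow}. Removing an entry $1$ is the reduction of \cite{coco}. Removing all of
them at once, and finishing with bridging arcs, are ideas taken from \cite{bpt}.
Lemma~\ref{lm:unique} is close in spirit to the correspondence between matchings
and paths due to Carroll and Price, see \cite{propp,gmv}. What we add is the
Cauchy--Binet proof of the matching formula, which we have not seen elsewhere,
and a short justification of the reduction and its limit which serves the strip
and the annulus together.

Section~\ref{sec:prelims} contains the definitions, and
Section~\ref{sec:quiddity} introduces the quadratic form. In
Section~\ref{sec:matchings}, we pass from triangulations to friezes and matching
numbers (Theorem~\ref{thm:matchings} and Corollary~\ref{cor:annulus}). In
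Section~\ref{sec:characterization}, we realize every infinite frieze in the
strip (Theorem~\ref{thm:strip}) and every periodic one in an annulus
(Theorem~\ref{thm:periodic}). These four statements contain, in this order,
Theorems 5.6, 3.7, 5.2 and 4.6 of the arXiv version of \cite{bpt}.

%
\section{Preliminaries}\label{sec:prelims}
%

\begin{defn}
An \emph{infinite frieze} is an array of integers $(m_{ij})_{j\ge i-2}$ with
$m_{i,i-2}=0$, $m_{i,i-1}=1$ and $m_{ij}>0$ for $i\le j$, which obeys the
\emph{unimodular rule}
\[
m_{ij}m_{i+1,j+1}-m_{i+1,j}m_{i,j+1}=1\qquad(j\ge i-1).
\]
Its \emph{quiddity row} is the sequence $a_i=m_{ii}$, $i\in\ZZ$. If
$a_{i+n}=a_i$ for all $i$, the frieze is \emph{$n$-periodic} with
\emph{quiddity sequence} $(a_1,\dots,a_n)$.
\end{defn}

\subsection{The strip}
Let $\V$ be the strip $\mathbb{R}\times[0,1]$ with the following marked points:
the \emph{lower vertices} $i=(i,0)$ for $i\in\ZZ$, any set of \emph{upper
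vertices} $(c,1)$ with $c\in\mathbb{Q}$, and the two ends $\pm\infty$. We order
the marked points by walking anticlockwise around $\V$: first the lower vertices
from left to right, then $+\infty$, then the upper vertices from right to left,
and finally $-\infty$.

Two marked points $p,q$ determine an \emph{edge} $[p,q]$, which is either a
boundary segment or an arc. An arc is \emph{peripheral} if it joins two vertices
of one boundary, \emph{bridging} if it joins the two boundaries, and
\emph{asymptotic} if it joins a vertex to $\pm\infty$. The \emph{generic} arc
joins $+\infty$ to $-\infty$. Two edges \emph{cross} if they can be written as
$[p,r]$ and $[q,s]$ with $p<q<r<s$.

A \emph{triangulation} of $\V$ is a maximal set of pairwise non-crossing edges;
thus we count the boundary segments as part of it. It is \emph{admissible} if
each lower vertex lies on finitely many of its edges. A \emph{triangle} of a set
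of edges is a triple of pairwise joined points. An admissible triangulation
\emph{realizes} the sequence $(a_i)_i$ if it has exactly $a_i$ triangles at each
lower vertex $i$.

A \emph{fan} of size $d$ at a lower vertex $i$ is a sequence of triangles
$\Delta_s=\{i,w_{s-1},w_s\}$, $1\le s\le d$, which turns around $i$ from
$[i,i+1]$ to $[i-1,i]$. That is, for some $1\le r\le d$,
\begin{equation}\label{eq:fan}
w_r<\dots<w_d=i-1\ <\ i\ <\ i+1=w_0<\dots<w_{r-1}.
\end{equation}

\begin{lm}\label{lm:fan}
\textup{(i)} An admissible triangulation has a fan at every lower vertex.

\textup{(ii)} If a triangulation has a fan at $i$, then it has no edges or
triangles at $i$ other than those of the fan.
\end{lm}

\begin{proof}
(i) Number the points joined to $i$ as in \eqref{eq:fan}. An edge crossing
$[w_{s-1},w_s]$ either crosses one of $[i,w_{s-1}]$ and $[i,w_s]$, or ends at
$i$ between these two. The triangulation has no such edge, so it contains
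$[w_{s-1},w_s]$ by maximality.

(ii) A further edge at $i$ would cross some $[w_{s-1},w_s]$. An edge $[w_s,w_t]$
with $t>s+1$ would cross $[i,w_{s+1}]$.
\end{proof}

\subsection{Annuli}
We follow the conventions of \cite{bd,bpt}. The annulus $A_{n,m}$ has $n\ge1$
marked points on the outer boundary and $m\ge0$ on the inner one. Its arcs join
two marked points or spiral from a marked point towards the core curve, and a
triangulation is a maximal set of pairwise non-crossing arcs. The universal
cover is $\V$, with upper vertices $\ZZ\times\{1\}$ if $m>0$ and none if $m=0$.
The generating deck transformation $\sigma$ shifts the lower vertices by $n$ and
the upper ones by $m$. Spiralling arcs lift to asymptotic arcs, and two arcs
cross exactly when some of their lifts do.

A triangulation $T$ of $A_{n,m}$ lifts to an admissible triangulation
$\widetilde T$ of $\V$, where we include the boundary segments and, if there is
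no bridging arc, the generic arc. (Indeed, being maximal, $T$ contains a
bridging arc or else a spiralling arc at each marked boundary. Their lifts cut
$\V$ into finite polygons which $\sigma$ permutes freely, and a diagonal missing
from one of these could be added to $T$.) By definition, the \emph{quiddity
sequence} of $T$ lists the numbers of triangles of $\widetilde T$ at
$1,\dots,n$.

%
\section{Quiddity rows and quadratic forms}\label{sec:quiddity}
%

Given integers $(a_i)_{i\in\ZZ}$, let $J$ be the $\ZZ\times\ZZ$ matrix with the
$a_i$ on the diagonal, $-1$ next to the diagonal and $0$ elsewhere. Let $d_{ij}$
be its principal minor on $\{i,\dots,j\}$, with $d_{i,i-1}=1$ and $d_{i,i-2}=0$.
For finitely supported real vectors $x$, put
\[
Q(x)=x^\tr Jx=\sum_{i\in\ZZ}\bigl(a_ix_i^2-2x_ix_{i+1}\bigr).
\]
The first lemma is classical.

\begin{lm}\label{lm:definite}
The following are equivalent: \textup{(a)} $(a_i)_i$ is the quiddity row of an
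infinite frieze; \textup{(b)} $d_{ij}>0$ for all $i\le j$; \textup{(c)} $Q$ is
positive definite. In this case, the entries of the frieze are the $d_{ij}$.
\end{lm}

\begin{proof}
Expansion along the last row gives $d_{i,j+1}=a_{j+1}d_{ij}-d_{i,j-1}$. Hence
$d_{ij}d_{i+1,j+1}-d_{i+1,j}d_{i,j+1}$ does not depend on $j$, and for $j=i-1$
it equals $1$. So $(d_{ij})$ obeys the unimodular rule, and (b) implies (a). In
a frieze, the rule determines $m_{i,j+1}$ from the two rows above it for all
$j\ge i$, since $m_{i+1,j}\neq0$. Thus (a) implies $m_{ij}=d_{ij}$, and so (b).
Finally, (b) and (c) are equivalent by Sylvester's criterion: a finite real
symmetric matrix is positive definite if and only if its leading principal
minors are positive.
\end{proof}

A \emph{path} $(S,b)$ is a set $S\subseteq\ZZ$, unbounded in both directions,
with integer \emph{labels} $(b_i)_{i\in S}$. The \emph{neighbors} of $i\in S$
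are its predecessor $i^-$ and its successor $i^+$ in $S$. We call the path
\emph{positive} if the form
\[
Q_{S,b}(x)=\sum_{i\in S}\bigl(b_ix_i^2-2x_ix_{i^+}\bigr)
\]
is positive definite on finitely supported vectors $(x_i)_{i\in S}$. An
\emph{ear} is an element with label $1$. The \emph{reduction} $(S',b')$ is
obtained by deleting all ears and lowering the label of each remaining element
by the number of its deleted neighbors.

\begin{lm}\label{lm:reduce}
In a positive path, all labels are positive and no two ears are neighbors. Its
reduction is again a positive path.
\end{lm}

\begin{proof}
Evaluating $Q_{S,b}$ at the indicator vectors of $\{i\}$ and $\{i,i^+\}$ gives
$b_i>0$ and $b_i+b_{i^+}>2$. In particular, $S'$ is unbounded in both
directions. Completing the square at each ear, we get
\[
Q_{S,b}(x)=\sum_{k\text{ an ear}}(x_{k^-}-x_k+x_{k^+})^2+Q_{S',b'}(x|_{S'}).
\]
Extend a non-zero finitely supported vector on $S'$ to $S$ by
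$x_k=x_{k^-}+x_{k^+}$. Then the squares vanish, so
$Q_{S',b'}(x|_{S'})=Q_{S,b}(x)>0$.
\end{proof}

%
\section{Friezes and matchings from triangulations}\label{sec:matchings}
%

Let $T$ be an admissible triangulation of $\V$, with $a_i$ triangles at the lower
vertex $i$. A \emph{matching} of $I=\{i,\dots,j\}$ assigns to each vertex in $I$
a triangle of $T$ containing it, with no triangle used twice. We write
$\mathcal M_{ij}$ for the set of these matchings.

Let $B$ be the matrix with rows indexed by the lower vertices and columns by the
triangles of $T$, where
\[
B_{i\Delta}=\begin{cases}
\phantom{-}1&\text{if $i$ is the smallest or the largest vertex of $\Delta$,}\\
-1&\text{if $i$ is the middle vertex of $\Delta$,}\\
\phantom{-}0&\text{if $i\notin\Delta$.}
\end{cases}
\]
We set $x_p=0$ whenever $p$ is not a lower vertex. The entry of $B^\tr x$ at a
triangle $p<q<r$ is then $x_p-x_q+x_r$, and the next lemma says that $Q(x)$ is
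the sum of the squares of these entries.

\begin{lm}\label{lm:gram}
We have $J=BB^\tr$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:fan}, the triangles at $i$ form a fan \eqref{eq:fan} of size
$d=a_i$. Hence
\[
(BB^\tr x)_i=\sum_{s<r}(x_i-x_{w_{s-1}}+x_{w_s})
-(x_{w_r}-x_i+x_{w_{r-1}})
+\sum_{s>r}(x_{w_{s-1}}-x_{w_s}+x_i).
\]
This telescopes to $a_ix_i-x_{i+1}-x_{i-1}=(Jx)_i$.
\end{proof}

\begin{lm}\label{lm:unique}
A matching of $I$ is determined by the set of triangles it uses.
\end{lm}

\begin{proof}
Suppose that $\mu\ne\nu$ use the same triangles, and let $p$ be the least vertex
at which they differ. Each of the triangles $\mu(p)$ and $\nu(p)$ is assigned by
the other matching to a vertex of $I$ greater than $p$. Let $q$ be the maximum
of these two vertices, so that $[p,q]\in T$.

Among the triangles of the fan at $p$ with a vertex in $\{p+1,\dots,q\}$, all
but the last lie under $[p,q]$. So we may assume that $\mu(p)$ lies under
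$[p,q]$. The same holds for $\mu(p+1),\dots,\mu(q-1)$, since no edge of $T$
crosses $[p,q]$. This gives $q-p$ distinct triangles in the polygon with the
$q-p+1$ vertices $p,\dots,q$, which has room for only $q-p-1$.
\end{proof}

\begin{theorem}\label{thm:matchings}
Let $T$ be an admissible triangulation of $\V$ realizing $(a_i)_i$. Then there
is an infinite frieze $(m_{ij})$ with quiddity row $(a_i)_i$, and
$m_{ij}=|\mathcal M_{ij}|$ for all $i\le j$.
\end{theorem}

\begin{proof}
The rows of $B$ indexed by $I=\{i,\dots,j\}$ have finitely many non-zero
entries. By Lemma~\ref{lm:gram} and the Cauchy--Binet formula,
\[
d_{ij}=\sum_D(\det B_{I,D})^2,
\]
where $D$ runs through the sets of $|I|$ triangles meeting $I$, and $B_{I,D}$ is
the submatrix with rows $I$ and columns $D$. The non-zero terms in the
permutation expansion of $\det B_{I,D}$ are equal to $\pm1$ and correspond to
the matchings of $I$ using $D$. By Lemma~\ref{lm:unique}, there is at most one.
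Hence $d_{ij}=|\mathcal M_{ij}|$.

Every lower vertex is the middle vertex of a triangle, namely $\Delta_r$ in its
fan. Choosing these triangles gives a matching, so $d_{ij}>0$. Now apply
Lemma~\ref{lm:definite}.
\end{proof}

Applying the theorem to a lift $\widetilde T$, which is invariant under
$\sigma$, we obtain the statement for annuli.

\begin{cor}\label{cor:annulus}
The quiddity sequence of a triangulation $T$ of $A_{n,m}$ is the quiddity
sequence of an $n$-periodic infinite frieze, whose entries are the matching
numbers of $\widetilde T$.
\end{cor}

\begin{ex}
Take the arc $[1,3]$ and join all lower vertices except $2$ to a single upper
vertex $u$. This gives the frieze shown in the introduction.
\begin{center}
\begin{tikzpicture}[font=\small]
\draw[semithick] (-0.6,0) -- (7,0);
\draw[semithick] (-0.6,2) -- (7,2);
\foreach \k in {0,1,2,3,4}
  {\fill (1.6*\k,0) circle (1.5pt); \node[below] at (1.6*\k,0) {$\k$};}
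\fill (3.2,2) circle (1.5pt);
\node[above] at (3.2,2) {$u$};
\foreach \k in {0,1,3,4} {\draw (1.6*\k,0) -- (3.2,2);}
\draw (1.6,0) to[out=40,in=140] (4.8,0);
\node at (1.45,0.42) {$\Gamma_1$};
\node at (3.2,0.32) {$\Gamma_2$};
\node at (3.2,1.15) {$\Gamma_3$};
\node at (4.95,0.42) {$\Gamma_4$};
\end{tikzpicture}
\end{center}
The submatrix $C$ of $B$ with rows $1,2,3$ and columns $\Gamma_1,\dots,\Gamma_4$
satisfies
\[
C=\begin{pmatrix}-1&1&1&0\\0&-1&0&0\\0&1&-1&1\end{pmatrix},
\qquad
CC^\tr=\begin{pmatrix}3&-1&0\\-1&1&-1\\0&-1&3\end{pmatrix}.
\]
The three maximal minors involving $\Gamma_2$ are $\pm1$ and the fourth is $0$.
Thus $m_{13}=|\mathcal M_{13}|=3$.
\end{ex}

%
\section{Characterization of infinite friezes}\label{sec:characterization}
%

We now turn to the converse. Each square split off in Lemma~\ref{lm:reduce}
becomes a triangle.

\begin{theorem}\label{thm:strip}
The quiddity row $(a_i)_i$ of any infinite frieze is realized by an admissible
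triangulation of $\V$, with upper vertices $\ZZ\times\{1\}$.
\end{theorem}

\begin{proof}
It suffices to find a set $E$ of pairwise non-crossing edges with a fan of size
$a_i$ at every lower vertex $i$. Such a set extends to a maximal one, which is
admissible and realizes $(a_i)_i$ by Lemma~\ref{lm:fan}(ii).

Start with $S_0=\ZZ$ and the labels $a_i$, and reduce repeatedly. By
Lemmas~\ref{lm:definite} and~\ref{lm:reduce}, this gives positive paths
$S_0\supseteq S_1\supseteq\cdots$. Put into $E$ every edge which joins two
neighbors in some $S_t$. As the sets $S_t$ are nested, these edges do not cross.

Follow a vertex $i$ for as long as it remains in the path. Whenever a neighbor
$k$ of $i$ is deleted, it is replaced by a new neighbor $k'$ further out on the
same side, $\{i,k,k'\}$ is a triangle of $E$, and the label of $i$ drops by one.
Labels stay positive, so this happens only finitely often. Thus $i$ has final
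neighbors $p<i<q$ and a final label $\beta_i\ge1$. We have found $a_i-\beta_i$
triangles at $i$, filling the angles from $[i,i+1]$ to $[i,q]$ and from $[p,i]$
to $[i-1,i]$. It remains to fill the angle from $[i,q]$ to $[p,i]$ with
$\beta_i$ triangles.

If $\beta_i=1$, then $i$ is deleted, $p$ and $q$ become neighbors, and
$\{p,i,q\}$ is the missing triangle.

If $\beta_i\ge2$, then $i$ is never deleted, and so neither are its final
neighbors. Hence the set $S_\infty=\bigcap_tS_t$ of these vertices is either
empty, in which case we are done, or a sequence $\cdots<s_{-1}<s_0<s_1<\cdots$
in which the final neighbors of $s_h$ are $s_{h-1}$ and $s_{h+1}$. Choose
integers $c_h$ with
\begin{equation}\label{eq:upper}
c_h-c_{h-1}=\beta_{s_h}-2\qquad(h\in\ZZ).
\end{equation}
Add to $E$ the upper boundary segments and, for each $h$, the $\beta_{s_h}-1$
bridging arcs from $s_h$ to the vertices $(c,1)$ with $c_{h-1}\le c\le c_h$. No
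crossing arises, because $(c_h)_h$ is non-decreasing and no earlier edge passes
over a point of $S_\infty$. The vertex $(c_{h-1},1)$ is also joined to
$s_{h-1}$, and $(c_h,1)$ to $s_{h+1}$. So the new arcs divide the remaining
angle at $s_h$ into $\beta_{s_h}$ triangles.
\end{proof}

For a periodic frieze, the same set $E$ descends to an annulus.

\begin{theorem}\label{thm:periodic}
The quiddity sequence $(a_1,\dots,a_n)$ of any $n$-periodic infinite frieze is
the quiddity sequence of a triangulation of $A_{n,m}$, for some $m\ge0$.
\end{theorem}

\begin{proof}
In the construction above, every path $S_t$ is invariant, with its labels, under
translation by $n$. The nested finite sets $S_t\cap\{1,\dots,n\}$ are therefore
non-empty, and so is their intersection $R=S_\infty\cap\{1,\dots,n\}$. Put
$m=\sum_{i\in R}(\beta_i-2)$. Then $s_{h+|R|}=s_h+n$, and \eqref{eq:upper} gives
$c_{h+|R|}=c_h+m$.

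If $m>0$, this says that $E$ is invariant under the deck transformation $\sigma$
of $A_{n,m}$. If $m=0$, all bridging arcs end at the same upper vertex. We let
them end at $+\infty$ instead and discard the upper vertices, which makes $E$
invariant under $\sigma$ and preserves the fans. In both cases, the arcs of $E$
project to pairwise non-crossing arcs of $A_{n,m}$. Extend these to a
triangulation $T$. Its lift contains $E$, so it has exactly $a_i$ triangles at
$i$ by Lemma~\ref{lm:fan}(ii).
\end{proof}

\begin{ex}
For the quiddity sequence $(1,a)$ with $a\ge4$, one reduction leaves the even
integers, all labeled $a-2$. Hence $m=a-4$, and we obtain a triangulation of
$A_{2,a-4}$. It consists of a loop together with $a-3$ bridging arcs if $a>4$,
and of a loop together with one spiralling arc if $a=4$.
\end{ex}

\begin{remark}
The reduction may go on forever although $S_\infty$ is not empty. This happens
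for the quiddity row
\[
\dots,2,2,2,\quad 4,1,\quad 5,1,2,\quad 6,1,2,2,\quad 7,1,2,2,2,\quad\dots,
\]
where the entries $4,5,6,\dots$ are never deleted. The arXiv version of
\cite{bpt} from which we worked distinguishes cases according to whether the
reduction stops, and passes over this possibility. Following one vertex at a
time makes that distinction unnecessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bd} K.~Baur and G.~Dupont, \emph{Compactifying exchange graphs I:
annuli and tubes}, Ann. Comb. 18 (2014).

\bibitem{bpt} K.~Baur, M.~J.~Parsons and M.~Tschabold, \emph{Infinite friezes},
European J. Combin. 54 (2016), 220--237; arXiv:1504.02695.

\bibitem{bci} D.~Broline, D.~W.~Crowe and I.~M.~Isaacs, \emph{The geometry of
frieze patterns}, Geom. Dedicata 3 (1974), 171--176.

\bibitem{coco} J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons
and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

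\bibitem{cox} H.~S.~M.~Coxeter, \emph{Frieze patterns}, Acta Arith. 18 (1971),
297--310.

\bibitem{chj} M.~Cuntz, T.~Holm and P.~J{\o}rgensen, \emph{Finite and infinite
frieze patterns from $p$-angulations and a generalization of Weyl groupoids},
arXiv:2603.18975.

\bibitem{gmv} E.~Gunawan, G.~Musiker and H.~Vogel, \emph{Cluster algebraic
interpretation of infinite friezes}, arXiv:1611.03052.

\bibitem{js} T.~de Jong and D.~van Straten, \emph{Deformation theory of
sandwiched singularities}, Duke Math. J. 95 (1998), 451--522.

\bibitem{np} A.~N\'emethi and P.~Popescu-Pampu, \emph{On the Milnor fibers of
cyclic quotient singularities}, Proc. London Math. Soc. 101 (2010);
arXiv:0805.3449.

\bibitem{ow} P.~Orlik and P.~Wagreich, \emph{Algebraic surfaces with
$k^*$-action}, Acta Math. 138 (1977), 43--81.

\bibitem{propp} J.~Propp, \emph{The combinatorics of frieze patterns and Markoff
numbers}, arXiv:math/0511633.

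\bibitem{short} I.~Short, \emph{Classifying $\mathrm{SL}_2$-tilings}, Trans.
Amer. Math. Soc. 376 (2023); arXiv:1904.11900.

\bibitem{smith} D.~Smith, \emph{Infinite friezes and triangulations of the
strip}, arXiv:1512.05842.

\bibitem{tschabold} M.~Tschabold, \emph{Arithmetic infinite friezes from
punctured discs}, arXiv:1503.04352.

\end{thebibliography}

\end{document}
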